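# Möbius deconvolution without invariance: winding numbers, identifiability and minimax rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random point $X$ of the hyperbolic plane is observed as $\varepsilon X$, where $\varepsilon$ is an independent random Möbius transformation of known law. The existing theory concerns bi-invariant errors, which reveal only the radial part of the law of $X$. We obtain minimax rates for the whole density under errors with no invariance. For errors with an ordinary smooth point singularity, the rate depends on the zeros of the leading term of the characteristic function, and on a sign carried by each zero. Generically, a polynomial rate is attainable if and only if no zero is negative. A negative winding number destroys identifiability. In particular, an error can allow a polynomial rate while its inverse allows no consistent estimator. We also find the minimax rate for every nondegenerate Brownian error.

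## 1. Introduction

The difficulty of a deconvolution problem is usually read off from the size of the Fourier transform of the error. On the line, polynomial decay gives polynomial rates and exponential decay gives logarithmic ones (see Fan [10]). Zeros can slow the rate [11], but in the standard examples this effect disappears for targets with light tails [5]. On spheres and compact groups, rates follow from bounds on the inverses of the Fourier matrices (see [15, 17, 18]).

Much less is known in noncompact, noncommutative settings. Lesosky, Kim and Kribs [19] treat the Euclidean motion group by compressing an operator-valued transform, and Asta [4] treats direct observations on symmetric spaces. Inverse problems for pseudodifferential operators whose symbols do not vanish at high frequencies are studied in [16]; see also [2].

Motivated by impedances seen through random two-ports, Huckemann, Kim, Koo and Munk [14] posed the problem of recovering a density on the hyperbolic plane after a random Möbius transformation. They assume a bi-invariant error. As explained in Section 2, this restricts their results to rotation invariant densities, so recovering a general density requires errors without that invariance.

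We solve the problem for two classes of such errors. The first consists of densities with one singular point, such as Laplace densities. On the Lie algebra their characteristic function has a leading term, homogeneous of degree $-\beta$, and what matters is its restriction to a one-sheeted hyperboloid. For targets with smoothness $\alpha$ and light tails, and under the nondegeneracy conditions of Section 3, the outcome is as follows.

| Zeros on the hyperboloid | Minimax squared $L^2$ risk |
|---|---|
| none | $n^{-2\alpha/(2\alpha+2\beta+2)}$ |
| all positive | $(n/\log n)^{-2\alpha/(2\alpha+2\beta+2)}$ |
| closed curves (symmetric errors) | $n^{-2\alpha/(2\alpha+2\beta+3)}$ |
| at least one negative | slower than every power of $n$ |
| more negative than positive | the density is not identifiable |

Replacing $\varepsilon$ by $\varepsilon^{-1}$ preserves the modulus of the characteristic function and reverses every sign. Hence the modulus determines neither the rate nor identifiability. The second class consists of Brownian motions on the group, with arbitrary nondegenerate covariance and arbitrary drift. To our knowledge, these are the first minimax results for the problem of [14] without invariance assumptions.

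The analytic tools come from elsewhere. Viewing convolution operators as quantized functions on a coadjoint orbit is Kirillov's orbit method, developed quantitatively in [20]. The sign of a zero is the Poisson bracket of Hörmander's theory of solvability and subellipticity (see [7, 13]). For Brownian errors we use logarithmic convexity [1] and finite propagation speed [6].

Section 2 introduces the model and assumptions, Section 3 states the main results, and Section 4 gives examples. Appendix A develops the symbol calculus and Appendix B contains the proofs. We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on the error law and on fixed parameters, and $a\asymp b$ if also $b\lesssim a$. We put $\langle t\rangle=(1+t^2)^{1/2}$.

## 2. Preliminaries

We use the disc model $\mathbb D$, with curvature $-1$, area element $dz$ and geodesic polar coordinates $(r,\varphi)$. Its Möbius group is $G\cong \mathrm{SL}(2,\mathbb R)/\{\pm I\}$. Put $|g|=r(g0)$, and let $\varrho_t\in G$ be rotation by the angle $t$. We observe
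$$Y_j=\varepsilon_jX_j,\qquad j=1,\dots,n,$$
where the $X_j$ have density $f$, the $\varepsilon_j$ are distributed as $\varepsilon$, and all are independent. The density of $Y_j$ is
$$Af(z)=\mathbb E f(\varepsilon^{-1}z).$$
The operator $A$ preserves integrals and contracts each Sobolev norm $\|f\|_{H^s}=\|(1-\Delta)^{s/2}f\|$. Unmarked norms are $L^2$ norms.

**Problem 2.1** (cf. [14]). Given the law of $\varepsilon$, decide whether $Af$ determines $f$, and find the optimal rate for estimating $f$.

If $\varepsilon$ is bi-invariant, then $\varepsilon\varrho_t$ has the same law as $\varepsilon$, so $f$ and its rotations produce the same data. The scalar product formula for $Af$ in [14], and the upper bounds derived from it, therefore require $f$ to be rotation invariant. For general $f$, a tail condition is also unavoidable.

**Proposition 2.2.** *Let $\varepsilon$ have a Haar density. If a Sobolev ball contains a smooth compactly supported density $f$, then the minimax risk over the densities in that ball is at least $\|f\|^2/2$ for every $n$.*

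*Proof.* Move $f$ isometrically to distance $r$ from the origin, and compare it with its rotation by $t=Ce^{-r}$. For suitable $C$ and large $r$ the two supports are disjoint. The total variation distance between the two laws of $Y$ is at most that between the laws of $\varepsilon$ and $\varepsilon\varrho_t$, which tends to zero as $r\to\infty$. Apply Le Cam's two-point bound. ∎

Accordingly, fix $\alpha>1$ and $q>0$, and let $\mathcal F$ be the set of densities with
$$\|f\|_{H^\alpha}\le Q,\qquad f\le Qe^{-(1+q)r}.$$
We take $Q$ so large that $f_0=\frac{q}{2\pi}(\cosh r)^{-1-q}$ satisfies both bounds with $Q/2$. The minimax risk is
$$\mathcal R_n=\inf_{\hat f}\sup_{f\in\mathcal F}\mathbb E\|\hat f-f\|^2 .$$

### 2.1. Fourier analysis on the Poincaré disc

The group $G$ acts on the boundary circle $\mathbb S=\mathbb R/2\pi\mathbb Z$, which carries the measure $d\theta/2\pi$. For $\zeta\in\mathbb C$ let
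$$\pi_\zeta(g)u(\theta)=\big((g^{-1})'(\theta)\big)^{1/2+i\zeta}u(g^{-1}\theta),\qquad e_\zeta(z)=\mathcal P(z,\cdot)^{1/2+i\zeta},$$
where $\mathcal P(z,\theta)=(1-|z|^2)/|z-e^{i\theta}|^2$. Then $e_\zeta(gz)=\pi_\zeta(g)e_\zeta(z)$ and $\|\pi_\zeta(g)\|\le e^{|\operatorname{Im}\zeta||g|}$. For real $\lambda$, the representation $\pi_\lambda$ is unitary and irreducible.

The Helgason–Fourier transform $\mathcal Hf(\lambda)=\int f(z)e_\lambda(z)\,dz$ is an isometry of $L^2(\mathbb D)$ onto $L^2(\mathbb R_+,d\tau;L^2(\mathbb S))$, where $d\tau=(2\pi)^{-1}\lambda\tanh(\pi\lambda)\,d\lambda$. It turns $-\Delta$ into multiplication by $\lambda^2+1/4$ (see [12], Introduction, §4). By independence,
$$\mathcal H(Af)(\lambda)=M(\lambda)\mathcal Hf(\lambda),\qquad M(\zeta):=\mathbb E\,\pi_\zeta(\varepsilon).\tag{2.1}$$
Thus $M(\zeta)$ is an operator on $L^2(\mathbb S)$. We write $D=-i\partial_\theta$, and $\Pi_K$ for the projection onto angular frequencies $|k|\le K$, both on $\mathbb S$ and on $\mathbb D$.

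### 2.2. Error distributions

For $x\in\mathbb R^3$, let $\exp x\in G$ be the time-one flow of $v_x\partial_\theta$, where $v_x=x_0+x_1\cos\theta+x_2\sin\theta$.

**(D.1)** The law of $\varepsilon$ is a sum of two measures. The first is the image under $\exp$ of $p(x)\,dx$, where $p$ is integrable and supported near $0$, and $\hat p(\xi)=\int e^{-ix\cdot\xi}p(x)\,dx$ is a classical symbol of order $-\beta<0$. The second has a smooth Haar density whose invariant derivatives of all orders $j\ge0$ are $O(e^{-N|g|})$ for every $N$.

A classical symbol of order $-\beta$ has an asymptotic expansion, differentiable term by term, in functions homogeneous of degrees $-\beta,-\beta-1,\dots$. We denote its leading term by $a$, so that $a(-\xi)=\overline{a(\xi)}$. Since $p$ is smooth off the origin, its support can be taken as small as we please.

**(D.2)** The loop $\theta\mapsto a(1,\cos\theta,\sin\theta)$ avoids $0$. Its winding number is denoted by $w$.

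Define
$$J(\theta,k,\lambda)=(k,\ k\cos\theta-\lambda\sin\theta,\ k\sin\theta+\lambda\cos\theta),\qquad \sigma(\theta,k)=a(J(\theta,k,1)).$$
The map $J(\cdot,\cdot,1)$ is a diffeomorphism of $\mathbb S\times\mathbb R$ onto the hyperboloid $\Omega=\{\xi_1^2+\xi_2^2-\xi_0^2=1\}$. Let $\{b,c\}=\partial_kb\,\partial_\theta c-\partial_\theta b\,\partial_kc$. We call a zero of $\sigma$ *positive* if $\{\operatorname{Re}\sigma,\operatorname{Im}\sigma\}>0$ there, and *negative* if this bracket is negative.

Call $a$ *generic* if (D.2) holds and every zero is positive or negative. By transversality, this is an open and dense condition. The zeros are then finite in number, and by the argument principle their signs add up to $2w$.

The second class of errors is the following.

**(D.3)** The law of $\varepsilon$ is $\mu_1$, where $(\mu_t)$ is the convolution semigroup generated by $\mathcal L=W_1^2+W_2^2+W_3^2+W_0$. Here $W_1,W_2,W_3$ is any basis of the Lie algebra and $W_0$ is any element of it.

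## 3. Main results

We begin with identifiability.

**Theorem 3.1.** *Under (D.1) and (D.2), the following are equivalent:*

(a) *the law of $\varepsilon X$ determines the law of $X$ among all probability measures;*

(b) *$A$ is injective on $\mathcal F$;*

(c) *$M(\lambda)$ is injective for at least one real $\lambda$.*

*Moreover, $M(\lambda):L^2(\mathbb S)\to H^\beta(\mathbb S)$ is Fredholm of index $-2w$. In particular, (a)–(c) fail whenever $w<0$.*

As in [19], our estimator has a spectral cutoff and an angular cutoff. For large $T$ put
$$R=\frac{2\alpha}{1+2q}\log T,\qquad K=Te^R.\tag{3.1}$$
With $\bar e_\zeta=n^{-1}\sum_je_\zeta(Y_j)$, define $\hat f$ by
$$\mathcal H\hat f(\lambda)=1_{\{\lambda\le T\}}\,\Pi_KM^-(\lambda)\bar e_\lambda,\qquad M^-(\lambda)=\big(\langle D/\lambda\rangle^\beta M(\lambda)\big)^+\langle D/\lambda\rangle^\beta,\tag{3.2}$$
where $^+$ denotes the Moore–Penrose inverse. On a fixed interval $[0,\lambda_0]$, this formula is replaced by a Cauchy integral given in Appendix B.2.

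**Theorem 3.2.** *Assume (D.1) and (D.2), and suppose that every zero of $\sigma$ is positive. Then (a)–(c) hold, and*
$$\mathcal R_n\asymp\Big(\frac{\ell_n}{n}\Big)^{2\alpha/\gamma},\qquad \gamma=2\alpha+2\beta+2+\frac{2\alpha(2\beta-q)_+}{1+2q}.$$
*Here $\ell_n=\log n$ if $q=2\beta$, or if $q>2\beta$ and $\sigma$ has a zero. In all other cases $\ell_n=1$. The estimator (3.2) with $T=(n/\ell_n)^{1/\gamma}$ attains this rate.*

Within this theorem, the usual rate for deconvolution in the Euclidean plane holds exactly when $\sigma$ has no zeros and $q>2\beta$. A single zero of the opposite sign has a much larger effect.

**Theorem 3.3.** *Assume (D.1). If $\sigma$ has a negative zero, then $n^\delta\mathcal R_n\to\infty$ for every $\delta>0$. Hence, for generic $a$, a polynomial rate is attainable if and only if $\sigma$ has no negative zero.*

If $\varepsilon$ and $\varepsilon^{-1}$ have the same law, then $\sigma$ is real and its zeros typically form curves.

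**Theorem 3.4.** *Assume (D.1), (D.2) and $q>2\beta$, and let $\varepsilon$ and $\varepsilon^{-1}$ have the same law. Suppose that $\{\sigma=0\}$ is nonempty, that $d\sigma\ne0$ on it, and that $\oint k\,d\theta\ne0$ along each of its components. Then (a)–(c) hold, and*
$$\mathcal R_n\asymp n^{-2\alpha/(2\alpha+2\beta+3)}.$$

The integral condition is automatic for contractible components. Our last theorem concerns Brownian errors.

**Theorem 3.5.** *Under (D.3),*
$$\mathcal R_n\asymp(\log n)^{-\alpha(1+2q)/(1+2q+2\alpha)}.$$

We do not determine the exact rate in Theorem 3.3. Nor do we treat adaptation, degenerate diffusions, or error densities that are singular along a surface.

## 4. Examples

### 4.1. Laplace errors

Let $\varepsilon$ have Haar density proportional to $\exp(-\|g-I\|/s)$ on $\mathrm{SL}(2,\mathbb R)$, for any Euclidean norm on matrices and any $s>0$. In $\mathbb R^3$, the Fourier transform of $-|x|$ is $8\pi|\xi|^{-4}$ off the origin. Hence (D.1) holds with $\beta=4$ and $a>0$. Every law of $X$ is identifiable, and $\mathcal R_n\asymp n^{-\alpha/(\alpha+5)}$ exactly when $q>8$.

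### 4.2. An error and its inverse

If $\beta>3$, every smooth homogeneous $a$ with $a(-\xi)=\overline{a(\xi)}$ occurs, up to a positive factor. Indeed, cut $a$ off near the origin and let $b$ be its inverse Fourier transform, which is real and bounded. Then take $p\propto\chi\,(C+b)$, with $C$ large and $\chi\ge0$ a cutoff equal to one near $0$.

Apply this to
$$a(\xi)=|\xi|^{-6}\big(\xi_0\xi_1+i|\xi|\xi_2\big).$$
Here $\beta=4$ and $w=1$. The zeros on $\Omega$ are $\pm(0,1,0)$, and both are positive. For $q>8$, Theorem 3.2 gives the rate $(n/\log n)^{-\alpha/(\alpha+5)}$.

The error $\varepsilon^{-1}$ has leading term $\bar a$ and winding number $-1$. Under it, two different densities in $\mathcal F$ produce exactly the same data. Both errors can be confined to an arbitrarily small neighborhood of the identity, and both conclusions are stable under small changes of $a$.

### 4.3. Cascades of two-ports

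Lossless two-ports in series compose as elements of $G$ (see [14], Section 5), so (D.3) models a long cascade of weak independent ones. The exponent in Theorem 3.5 is always smaller than the exponent $\alpha$ stated in [14] for bi-invariant Gaussian errors, and it tends to $\alpha$ as $q\to\infty$. The reason is that a small rotation by $t$ moves a point at distance $r$ by about $t\sinh r$.

## Appendix A: The symbol of the error

We use the standard classes $\Psi^m$ and $\Psi^m_h$ of ordinary and semiclassical pseudodifferential operators, with their composition rules, Sobolev bounds and Gårding inequality (see [13, 22]). Put
$$\|v\|_*^2=\int|v|^2e^{(1+q)r}dz.$$
Under (D.1) or (D.3), $|\varepsilon|$ has all exponential moments. Therefore
$$Af\lesssim e^{-(1+q)r}\quad(f\in\mathcal F),\qquad Af_0\asymp e^{-(1+q)r}.\tag{A.1}$$

**Lemma A.1.** *Assume (D.1), and let $\zeta=\lambda+is$ with $s$ bounded. Up to an operator with norm $O(\langle\lambda\rangle^{-N})$ from $H^{-N}$ to $H^N$ for all $N$,*
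$$M(\zeta)e^{ik\theta}=m(\theta,k,\zeta)e^{ik\theta},$$
*where $m$ is a classical symbol of order $-\beta$ in $(k,\lambda)$ with leading term $a(J(\theta,k,\lambda))$. Consequently:*

(i) *$M$ is entire, and on each horizontal strip $M(\zeta)$ and $M'(\zeta)$ are bounded in $\Psi^{-\beta}$ and $\Psi^{-\beta-1}$, respectively;*

(ii) *for $h=1/\lambda\downarrow0$, the operator $P=\lambda^\beta\langle hD\rangle^\beta M(\zeta)$ lies in $\Psi_h^0$ and has principal symbol $\tilde\sigma=\langle k\rangle^\beta\sigma$.*

*Proof.* Both $\partial_\theta$ and the scalar $\zeta^2+1/4$ come from the enveloping algebra, the latter from the Casimir element. For the smooth part of the error, their powers can be moved onto the density by integration by parts. This gives the remainder.

For $g=\exp x$ put $\Phi_1=\theta-g^{-1}\theta$ and $\Phi_2=-\log(g^{-1})'(\theta)$. The singular part has symbol
$$m(\theta,k,\lambda+is)=\int e^{-i(k\Phi_1+\lambda\Phi_2)}e^{(s-1/2)\Phi_2}p(x)\,dx.$$
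The map $\Phi=(\Phi_1,\Phi_2,v_x''(\theta))$ has the invertible linearization $x\mapsto(v_x,v_x',v_x'')(\theta)$ at $0$.

We use the coordinate invariance of classical conormal distributions ([13], §18.2). If $\Phi$ is a local diffeomorphism fixing $0$ and $\psi$ is smooth, then the Fourier transform of the image of $\psi p\,dx$ is a classical symbol with leading term $\psi(0)a(\Phi'(0)^{\mathsf T}\eta)$, smoothly in parameters. Take $\eta=(k,\lambda,0)$, and note that $kv_x+\lambda v_x'=x\cdot J$.

Assertion (i) follows because $\partial_\zeta m=\partial_\lambda m$, and (ii) follows by homogeneity. ∎

Let $V_0,V_1,V_2$ be the Killing fields of $\mathbb D$ extending $\partial_\theta$, $\cos\theta\,\partial_\theta$ and $\sin\theta\,\partial_\theta$. For a covector $\eta$ at $z$, put $J^*(z,\eta)=(\eta(V_j(z)))_j$ and $\sigma^*=a\circ J^*$.

**Lemma A.2.** *On unit covectors, $J^*$ identifies the manifold of oriented geodesics with $\Omega$. The brackets $\{\operatorname{Re}\sigma^*,\operatorname{Im}\sigma^*\}$ and $\{\operatorname{Re}\sigma,\operatorname{Im}\sigma\}$ agree at corresponding points.*

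*Under (D.1), on functions supported in a fixed disc, $A$ is the sum of a properly supported classical operator in $\Psi^{-\beta}$ with principal symbol $\sigma^*$, and an operator bounded from every $H^{-N}$ into the norm $\|\cdot\|_*$.*

*Proof.* The map $J^*$ is equivariant, is constant along geodesics, and sends the unit covectors at $0$ onto $\Omega\cap\{\xi_0=0\}$. The oriented geodesics and $\Omega$ are both homogeneous spaces whose stabilizers are one-parameter groups of translations. This gives the identification.

The Poisson brackets of the components of $J$ are given by the structure constants of the fields $v_x\partial_\theta$, and the same is true for $J^*$. So the two brackets agree, by the chain rule.

In a chart, $x\mapsto y-\exp(-x)y$ is a submersion at $0$ with linearization $\sum x_jV_j(y)$. Completing it to a diffeomorphism, we obtain the symbol as in Lemma A.1. The smooth part is handled by integration by parts on $G$, since the $V_j$ span each tangent plane. ∎

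**Lemma A.3.** *Assume (D.1). Let $\zeta=\lambda+is$ with $|s|\le\delta<q/2$, and let $f\in\mathcal F$. For $t\ge0$ and $u\in L^2(\mathbb S)$,*
$$\|\langle D/\langle\lambda\rangle\rangle^te_\zeta(z)\|\lesssim e^{(t+|s|)r(z)},\qquad \mathbb E|\langle u,e_\zeta(Y)\rangle|^2\lesssim\langle\lambda\rangle^{-1}\|u\|^2 .$$

*Proof.* We have $|\partial_\theta^j\log\mathcal P|\lesssim e^{jr}$ for $j\ge1$, and $\|e_\zeta(z)\|\le e^{|s|r}$. This gives the first bound for integer $t$, and interpolation gives the rest.

Let $\chi\ge0$ be a smooth cutoff equal to one on $\{r\le1\}$. The kernel of the quadratic form $\int\chi|\langle u,e_\zeta(z)\rangle|^2dz$ is an oscillatory integral with phase $\lambda\Theta$, where $\Theta=\log\mathcal P(z,\theta)-\log\mathcal P(z,\theta')$.

The gradient of $\log\mathcal P(\cdot,\theta)$ is the unit vector pointing to $e^{i\theta}$. So, with $d=|e^{i\theta}-e^{i\theta'}|$, we have $|\nabla\Theta|\asymp d$ on the support of $\chi$, and all derivatives of $\Theta$ are $O(d)$. Two integrations by parts bound the kernel by $C\langle\lambda d\rangle^{-2}$. Schur's test then bounds the form by $C\langle\lambda\rangle^{-1}\|u\|^2$.

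By equivariance, the same bound holds on the disc of radius one about $g0$, with an extra factor $e^{2\delta|g|}$. Sum over a cover of bounded multiplicity and use (A.1). ∎

## Appendix B: Proofs

### B.1. Identifiability: Proof of Theorem 3.1

For fixed $\lambda$, the principal symbol of $M(\lambda)$ is $|k|^{-\beta}a(\pm(1,\cos\theta,\sin\theta))$ for $\pm k>0$. It is elliptic by (D.2). By F. Noether's index formula, the index is the winding number for $k<0$ minus that for $k>0$. This is $-2w$.

Put $S(\zeta)=(\langle D\rangle^\beta M(\bar\zeta))^*\langle D\rangle^\beta M(\zeta)$. This family is entire. For real $\lambda$, the operator $S(\lambda)$ is self-adjoint and elliptic of order zero, and has the same kernel as $M(\lambda)$. Let $B$ be $S(0)$ plus the projection onto its kernel, so that $B$ is invertible on every $H^t$. By Lemma A.1(i),
$$B^{-1}S(\zeta)=I-Z(\zeta),\qquad\|Z(\zeta)\|_{H^t\to H^{t+1}}\lesssim1+|\zeta|\tag{B.1}$$
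on horizontal strips. In particular, $Z(\zeta)$ is Hilbert–Schmidt. By the analytic Fredholm theorem, if $S$ is invertible at one point, then $M(\zeta)$ is injective off a discrete set.

Suppose (c) holds, and let $\nu$ be the difference of two laws that give the same data. By (2.1) and continuity, $\int e_\lambda\,d\nu=0$ for all real $\lambda$. Then $e^{t\Delta}\nu\in L^2$ has zero transform for each $t>0$, so $\nu=0$. Thus (c) implies (a), which implies (b).

Suppose now that (c) fails. We construct a rapidly decreasing function annihilated by $A$.

*Step 1: an entire family of null vectors.* Let $d(t,\zeta)=\det_2(I-tZ(\zeta))$ and $F(t,\zeta)=d(t,\zeta)(I-tZ(\zeta))^{-1}$. Both are entire, and Carleman's inequality ([9], §XI.6) gives
$$\|F\|\le\exp\big\{\tfrac12(1+\|tZ\|_{\rm HS}^2)\big\}.$$
Expand $F$ and $d$ in powers of $t-1$, with coefficients $F_j(\zeta)$ and $d_j(\zeta)$. Since $F(0,\zeta)=I$, there is a least $j$ with $F_j\not\equiv0$. For this $j$ we have $(I-Z)F_j=d_jI$. On the real axis $I-Z$ is never injective, hence never surjective, so $d_j\equiv0$.

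Choose $u_0$ such that $u(\zeta)=e^{-\zeta^4}F_j(\zeta)u_0\not\equiv0$. Then $u=Zu$, and $M(\lambda)u(\lambda)=0$ for real $\lambda$. By (B.1), every Sobolev norm of $u(\zeta)$ decays faster than exponentially on every horizontal strip. The bounded function
$$v(z)=\int_{\mathbb R}\langle u(\lambda),e_\lambda(z)\rangle\,d\lambda\tag{B.2}$$
satisfies $Av(z)=\int\langle M(\lambda)u(\lambda),e_\lambda(z)\rangle\,d\lambda=0$.

*Step 2: decay.* Put $U(y,\theta)=\int u(\lambda)(\theta)\,y^{-1/2+i\lambda}d\lambda$ for $y>0$. Shifting the contour shows that $U$, extended by zero to $y\le0$, is smooth and is a Schwartz function of $y$.

Take $\chi\in C_c^\infty(-3\pi/2,3\pi/2)$ whose $2\pi$-translates sum to one. Writing $z=(1-\rho^2)e^{i\varphi}$ and $\theta=\varphi+\rho t$ gives
$$v(z)=\frac{\rho}{2\pi}\int\chi(\rho t)\,U\Big(\frac{\rho^2+4(1-\rho^2)\rho^{-2}\sin^2(\rho t/2)}{2-\rho^2},\ \varphi+\rho t\Big)\,dt.$$
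For $0\le\rho\le1/2$, the first argument of $U$ is smooth and is at least $ct^2$ on the support of the integrand. Its derivatives grow polynomially in $t$. Hence $v\in\rho\,C^\infty([0,1/2]\times\mathbb S)$.

In these coordinates, $\Delta$ preserves $\rho^jC^\infty$ and multiplies the leading coefficient by $c_j=\frac j2(\frac j2-1)$. Therefore
$$\tilde v=\prod_{j=1}^N(\Delta-c_j)v\in\rho^{N+1}C^\infty .$$
Since $\rho^2\asymp e^{-r}$, for large $N$ all the functions $\Delta^j\tilde v$, $j\ge0$, are $O(f_0)$. Moreover, $\tilde v$ has the form (B.2) with $u$ multiplied by a nonzero polynomial, so $A\tilde v=0$.

*Step 3: nonvanishing.* The construction also applies to $\zeta^mu(\zeta)$ for each $m\ge0$. Suppose that $\tilde v=0$ for every $m$. Then, for each $z$, the exponentially decreasing integrand defining $\tilde v(z)$ has all moments zero. It follows that $u(\lambda)\perp e_\lambda(z)$ for all $z$ and all real $\lambda$. Irreducibility gives $u\equiv0$, a contradiction.

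Taking a real or imaginary part, we may thus assume that $\tilde v$ is real and nonzero. Also $\int\tilde v=\int A\tilde v=0$. For small $c$, the densities $f_0\pm c\tilde v$ lie in $\mathcal F$, so (b) fails. ∎

### B.2. Upper bound: Proof of Theorem 3.2

**Lemma B.1.** *Define $f_T$ by $\mathcal Hf_T=1_{\{\lambda\le T\}}\Pi_K\mathcal Hf$, with $K$ as in (3.1). Then $\|f-f_T\|\lesssim T^{-\alpha}$ on $\mathcal F$.*

*Proof.* The frequencies $\lambda>T$ contribute $O(T^{-\alpha})$. Since $\Pi_K$ commutes with $\mathcal H$, it remains to bound $(I-\Pi_K)f$. Let $\chi_R$ be a radial cutoff, equal to one for $r\le R$ and to zero for $r\ge R+1$, with derivatives bounded uniformly in $R$. Then
$$\|(1-\chi_R)f\|^2\lesssim e^{-(1+2q)R}=T^{-2\alpha}.$$
The Killing field $\partial_\varphi$ and its covariant derivatives are $O(e^r)$. Hence, for integer $m\ge0$,
$$\|(I-\Pi_K)\chi_Rf\|\le K^{-m}\|\partial_\varphi^m(\chi_Rf)\|\lesssim T^{-m}\|f\|_{H^m}.$$
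Interpolate to $m=\alpha$. ∎

Let $P$ be as in Lemma A.1(ii). Put $\iota=1$ if $\sigma$ has a zero, and $\iota=0$ otherwise.

**Lemma B.2.** *Under the assumptions of Theorem 3.2, for small $h$ the operator $P^*P$ is invertible, and*
$$(P^*P)^{-1}\le CI+S_h,\qquad S_h\ge0,\qquad\operatorname{tr}S_h\lesssim h^{-1}\big(1+\iota\log(1/h)\big).\tag{B.3}$$

*Proof.* By (D.2), $|\tilde\sigma|\ge c$ for $|k|\ge k_0$. The operator $h^{-1}[P^*,P]$ has principal symbol $2\{\operatorname{Re}\tilde\sigma,\operatorname{Im}\tilde\sigma\}$, which is positive at the zeros of $\tilde\sigma$. For large $C_1$, Gårding's inequality therefore gives
$$C_1P^*P+h^{-1}[P^*,P]\ge c.$$
As $[P^*,P]\le P^*P$, we obtain $P^*P\gtrsim h$.

Let $\phi_{\theta,k}$ be the normalized wave packet at position $\theta$ and frequency $k/h$, formed with a real, even, smooth window supported in an interval of length $\sqrt h$. Put
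$$\mathcal T_b=(2\pi h)^{-1}\iint b(\theta,k)\,\langle\cdot,\phi_{\theta,k}\rangle\phi_{\theta,k}\,d\theta\,dk.$$
This is the anti-Wick quantization. It is positive and satisfies $\mathcal T_1=I$. If $b$ and its derivatives are bounded, it differs from the usual quantization by $O(h)$.

Thus $P^*P\ge\mathcal T_{|\tilde\sigma|^2}-Ch$. Together with $P^*P\gtrsim h$, this yields $P^*P\gtrsim\mathcal T_b$ for $b=h+|\tilde\sigma|^2$. The Cauchy–Schwarz inequality gives $\mathcal T_b^{-1}\le\mathcal T_{1/b}$.

Split $1/b$ at $|k|=k_0$. The outer part is bounded, and the inner part contributes a trace of order
$$h^{-1}\iint_{|k|\le k_0}\frac{d\theta\,dk}{h+|\tilde\sigma|^2}\lesssim h^{-1}\big(1+\iota\log(1/h)\big).$$
Here we used that, near a zero, $|\tilde\sigma|$ is comparable to the distance from it. ∎

In particular, (c) holds. Ellipticity for large $|k|$ provides $E_0\in\Psi_h^0$ with $I-PE_0\in\Psi_h^{-\beta-1}$. Since $P^+P=I$,
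$$M^-(\lambda)=\lambda^\beta P^+\langle hD\rangle^\beta=\lambda^\beta(E+P^+Z_h),\tag{B.4}$$
where $E=E_0\langle hD\rangle^\beta\in\Psi_h^\beta$ and $Z_h=(I-PE_0)\langle hD\rangle^\beta\in\Psi_h^{-1}$.

We have $\|Z_h\|\lesssim1$ and $\|Z_h\|_{\rm HS}^2\lesssim h^{-1}$. By (B.3) and the polar decomposition of $P$,
$$\|P^+Z_h\|_{\rm HS}^2\lesssim h^{-1}+\operatorname{tr}S_h.$$
The second bound in Lemma A.3 now gives
$$\mathbb E\|P^+Z_he_\lambda(Y)\|^2\lesssim1+h\operatorname{tr}S_h.\tag{B.5}$$
For $\lambda\le T$, the first bound in that lemma gives $\|\Pi_KEe_\lambda(z)\|\lesssim\min(e^r,K/\lambda)^\beta$. By (A.1),
$$\mathbb E\|\Pi_KEe_\lambda(Y)\|^2\lesssim\Lambda(K/\lambda),\qquad \Lambda(t)=\begin{cases}t^{2\beta-q},&q<2\beta,\\1+\log t,&q=2\beta,\\1,&q>2\beta.\end{cases}$$
Fix $\lambda_0$ large. On $[\lambda_0,T]$, formula (3.2) is unbiased for $\mathcal Hf_T$. Its integrated variance is at most a constant times
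$$\frac1n\int_{\lambda_0}^T\lambda^{2\beta+1}\big(\Lambda(K/\lambda)+\iota\log\lambda\big)\,d\lambda\lesssim\frac{T^{2\beta+2}}n\big(\Lambda(e^R)+\iota\log T\big).\tag{B.6}$$

It remains to treat $[0,\lambda_0]$, where $M$ may fail to be injective. Fix $\delta>0$ so small that $t=\min(\beta,q/2)-2\delta>0$ and $K^{4\delta}\le T^2$. By Appendix B.1, there is a rectangular contour $\Gamma\subset\{|\operatorname{Im}\zeta|\le\delta\}$ around $[0,\lambda_0]$ on which $M$ is injective.

On $\Gamma$, let $M^-(\zeta)$ be the Moore–Penrose inverse of the elliptic operator $M(\zeta):H^{t-\beta}\to H^t$. It is a left inverse and is continuous in $\zeta$. For $\lambda\le\lambda_0$, set
$$\mathcal H\hat f(\lambda)=\frac1{2\pi i}\oint_\Gamma\Pi_KM^-(\zeta)\bar e_\zeta\,\frac{d\zeta}{\zeta-\lambda}.$$
This is unbiased for $\mathcal Hf_T(\lambda)$, because $\mathcal Hf$ is holomorphic and satisfies (2.1) for $|\operatorname{Im}\zeta|<q$. Lemma A.3 gives $\mathbb E\|e_\zeta(Y)\|_{H^t}^2\lesssim1$ on $\Gamma$. So the variance is of order at most
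$$n^{-1}K^{2(\beta-t)}\le n^{-1}T^2K^{(2\beta-q)_+},$$
which is dominated by (B.6). Together with Lemma B.1, this gives
$$\sup_{f\in\mathcal F}\mathbb E\|\hat f-f\|^2\lesssim T^{-2\alpha}+n^{-1}T^{2\beta+2}\big(\Lambda(e^R)+\iota\log T\big).$$
The stated choice of $T$ balances the two terms. ∎

### B.3. Lower bounds: Proof of Theorems 3.2 and 3.3

**Lemma B.3.** *Let $v_1,\dots,v_N$ be real and orthonormal, with integral zero, and let $\delta_j>0$. Suppose that $n\delta_j^2\|Av_j\|_*^2\lesssim1$ for each $j$. Suppose also that every sum $v=\sum\pm\delta_jv_j$ satisfies $|v|\lesssim f_0$ and $\|v\|_{H^\alpha}\lesssim1$. Then $\mathcal R_n\gtrsim\sum\delta_j^2$.*

*Proof.* For small $c$, the functions $f_0+cv$ lie in $\mathcal F$ and exceed $f_0/2$. By (A.1), changing one sign changes the law of $Y$ by $O(1/n)$ in $\chi^2$ divergence. Apply Assouad's lemma ([21], Theorem 2.12). ∎

If the $v_j$ are supported in a fixed disc, the condition $|v|\lesssim f_0$ follows from Sobolev embedding, since $\alpha>1$.

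#### B.3.1. The effect of the tails

Let $\mu$ be the law of $\varepsilon$, and fix an integer $m>\beta$. Let $\kappa_t$ be the $m$th difference of $\mu$ under right translation by $\varrho_t$. The Littlewood–Paley pieces of $p$ satisfy $\|\partial^\nu p_j\|_1\lesssim2^{j(|\nu|-\beta)}$. Hence, for $0<t\le1$,
$$\int e^{(1+q)|g|}\,d|\kappa_t|\lesssim\sum_{j\ge0}2^{-j\beta}\min\{1,(2^jt)^m\}\lesssim t^\beta.\tag{B.7}$$

Choose $T$ by $n^{-1}T^{2\beta+2}\Lambda(e^R)=T^{-2\alpha}$. For each integer $1\le l\le R$, choose $\asymp T^2e^l$ points in $\{l\le r\le l+1/2\}$ that are $C/T$-separated. At each point place a smooth radial bump of fixed shape and radius $c/T$. Let $v_j$ be its normalized $m$th difference under $\varrho_t$, with $t=(Te^l)^{-1}$.

For $C$ large and $c$ small, all the bumps involved are disjoint. So the $v_j$ are orthonormal with integral zero, $\|v_j\|_\infty\lesssim T$, and $\|v\|_{H^\alpha}\lesssim T^\alpha\|v\|$ on their span. By (B.7) and Minkowski's inequality,
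$$\|Av_j\|_*^2\lesssim(Te^l)^{-2\beta}e^{(1+q)l}.$$
Take $\delta_j^2=n^{-1}(Te^l)^{2\beta}e^{-(1+q)l}$. Then
$$\sum\delta_j^2\asymp n^{-1}T^{2\beta+2}\sum_{l\le R}e^{(2\beta-q)l}\asymp T^{-2\alpha}.$$
In particular, $T^2e^l\delta_j^2\lesssim T^{-2\alpha}\le e^{-(1+2q)l}$, which gives $\delta_j|v_j|\lesssim f_0$. Lemma B.3 yields $\mathcal R_n\gtrsim T^{-2\alpha}$. This proves the lower bound of Theorem 3.2, except when $q>2\beta$ and $\sigma$ has a zero.

#### B.3.2. The logarithm caused by a zero

By Lemma A.2, $\sigma^*$ vanishes on a two-dimensional cone $\Sigma$ lying over a geodesic. Choose area-preserving coordinates $y$ on a small disc meeting this geodesic. Let $\phi\in C_c^\infty((-1,1)^2)$ be real and even, with $\sum_{j\in\mathbb Z^2}\phi^2(y+j)=1$. Put $\ell=T^{-1/2}$ and
$$v_{b,\eta}(y)=\sqrt2\,\ell^{-1}\phi\big((y-b)/\ell\big)\sin\big(\eta\cdot(y-b)\big).\tag{B.8}$$
Here $b\in2\ell\mathbb Z^2$ ranges over a slightly smaller disc, and $\eta\in(2\pi/\ell)\mathbb Z^2$ satisfies $T\le|\eta|\le2T$. We keep one $\eta$ from each pair $\pm\eta$.

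These functions are orthonormal and have integral zero. Bernstein's inequality on each square gives $\|v\|_{H^\alpha}\lesssim T^\alpha\|v\|$ on their span. Each is a sum of two wave packets of width $T^{-1/2}$ in the variables $(y,\eta/T)$. Expanding the symbol about the centers of the packets gives
$$\|Av_{b,\eta}\|_*\lesssim|\sigma^*(b,\eta)|+T^{-\beta-1/2}\lesssim T^{-\beta}\big(d_{b,\eta}+T^{-1/2}\big),$$
where $d_{b,\eta}$ is the distance from $(b,\eta/T)$ to $\Sigma$.

The points $(b,\eta/T)$ lie on a four-dimensional grid of mesh $\asymp T^{-1/2}$. For $CT^{-1/2}\le t\le c$, at least $c't^2T^2$ of them lie within distance $t$ of $\Sigma$. Summing over dyadic $t$,
$$\sum_{b,\eta}\frac{T^{2\beta}}{n(d_{b,\eta}^2+T^{-1})}\gtrsim\frac{T^{2\beta+2}\log T}{n}.$$
Choose $T$ so that the right side equals $T^{-2\alpha}$. Take the $\delta_{b,\eta}^2$ to be the summands, reduced if necessary so that their sum is $\asymp T^{-2\alpha}$. Lemma B.3 completes the proof of Theorem 3.2. ∎

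#### B.3.3. Negative zeros

We use the semiclassical form of a theorem of Hörmander ([7], Section 3; [22], Chapter 12). Let $P_h$ be a classical semiclassical operator on $\mathbb R^2$ with bounded symbols and principal symbol $s$. Suppose that $s=0$ and $\{\operatorname{Re}s,\operatorname{Im}s\}<0$ at a point of phase space. Then there are unit vectors $u_h$, with semiclassical wave front set equal to that point, such that $\|P_hu_h\|=O(h^N)$ for all $N$.

By Lemma A.2, this applies to the pseudodifferential part of $h^{-\beta}A$, composed with a phase-space cutoff near a nonzero covector. After applying the cutoff to $u_h$, we obtain functions supported in a fixed disc, with
$$\|u_h\|\to1,\qquad\|u_h\|_{H^t}\lesssim h^{-t}\quad(t\in\mathbb R),\qquad\|Au_h\|_*=O(h^N).$$
Their integrals are $O(h^N)$ and can be removed by subtracting a multiple of a fixed bump. Let $v_1$ be the larger of the real and imaginary parts, normalized. Lemma B.3, with $h=n^{-1/N}$ and $\delta_1=h^\alpha$, gives $\mathcal R_n\gtrsim n^{-2\alpha/N}$ for every $N$. This proves Theorem 3.3. ∎

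### B.4. Symmetric errors: Proof of Theorem 3.4

*Upper bound.* Now $M(\lambda)$ is self-adjoint for real $\lambda$, and $w=0$. Fix $\delta>0$ with $2\beta+2\delta<q$. By Lemma A.1,
$$P_\pm:=\lambda^\beta M(\lambda\pm i\delta)=P_0\pm i\delta hP_1+O(h^2).$$
Here $P_0$ and $P_1$ are self-adjoint. Their principal symbols are $\sigma$ and, by Euler's identity, $\sigma_1=-\beta\sigma-k\partial_k\sigma$.

Each component of $\{\sigma=0\}$ is a periodic orbit of the Hamilton flow of $\sigma$, and along it $\oint\sigma_1\,dt=-\oint k\,d\theta\ne0$. The linear equation
$$\tfrac12\{\sigma,b\}\pm\delta\sigma_1b=1$$
therefore has a real periodic solution on each component. Extend it to a smooth compactly supported function $b$, with self-adjoint quantization $B$. The left side of the equation is the principal symbol of the form $h^{-1}\operatorname{Im}\langle P_\pm u,Bu\rangle$. With $P=\langle hD\rangle^\beta P_\pm$, Gårding's inequality gives
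$$c\|u\|^2\le C\|Pu\|^2+h^{-1}\operatorname{Im}\langle P_\pm u,Bu\rangle.$$
Hence $\|Pu\|\gtrsim h\|u\|$. As the index is zero, $S(\lambda+i\delta)$ is invertible for large $\lambda$. So $M$ is injective off a discrete set, and (c) holds.

Let $\tilde P$ be the Weyl quantization of $\tilde\sigma$. Since $P=\tilde P+O(h)$, we get $P^*P\gtrsim\tilde P^2+h^2$. Zero is a regular value of $\tilde\sigma$, so by the Weyl law with sharp remainder ([8], Chapter 10), $\tilde P$ has $O(1+t/h)$ eigenvalues in $[-t,t]$, uniformly for small $t$. Thus (B.3) holds with $\operatorname{tr}S_h\lesssim h^{-2}$.

The arguments for (B.4) and (B.5) now apply at $\zeta=\lambda\pm i\delta$. With Lemma A.3, they give a left inverse satisfying
$$\mathbb E\|M^-(\zeta)e_\zeta(Y)\|^2\lesssim\langle\lambda\rangle^{2\beta+1}.$$

Choose $\delta$ and $c>0$ so that $M$ is injective on the boundary $\Gamma$ of $\{\operatorname{Re}\zeta\ge-c,\ |\operatorname{Im}\zeta|\le\delta\}$. On the bounded part of $\Gamma$ not covered above, use the Moore–Penrose inverse of $M(\zeta):L^2\to H^\beta$. For $0\le\lambda\le T$, set
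$$\mathcal H\hat f(\lambda)=\frac1{2\pi i}\int_\Gamma e^{-(\zeta-\lambda)^2}M^-(\zeta)\bar e_\zeta\,\frac{d\zeta}{\zeta-\lambda},$$
and set $\mathcal H\hat f(\lambda)=0$ for $\lambda>T$. The integral is unbiased for $\mathcal Hf(\lambda)$, with variance $O(\langle\lambda\rangle^{2\beta+1}/n)$. The risk is therefore $O(T^{-2\alpha}+T^{2\beta+3}/n)$. Take $T=n^{1/(2\alpha+2\beta+3)}$.

*Lower bound.* By Lemma A.2, an arc of $\{\sigma=0\}$ is a family of geodesics with a nontrivial normal Jacobi field. Near a point where this field is nonzero, the geodesics form a foliation. The signed distance $y_1$ from an orthogonal trajectory then satisfies $\sigma^*(z,dy_1)=0$.

Complete $y_1$ to area-preserving coordinates. Use (B.8) with $b=0$, a fixed small $\ell$, and $\eta=(2\pi j/\ell,0)$ for $T\le j\le2T$. The principal symbol vanishes at these frequencies throughout the support, so $\|Av_{0,\eta}\|_*\lesssim T^{-\beta-1}$. Lemma B.3, with $\delta_j^2=T^{2\beta+2}/n$ and the same $T$ as above, gives the matching bound. ∎

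### B.5. Brownian errors: Proof of Theorem 3.5

Let $G$ and its Lie algebra act on functions by $v\mapsto v(g^{-1}\cdot)$. Write $F*v=\int F(g)v(g^{-1}\cdot)\,dg$ and $A_tv=\mu_t*v$. We keep the relations (3.1). If $K^2\asymp\log n$, then $T^{-2\alpha}$ is the claimed rate.

*Upper bound.* Let $v\ne0$ be a difference of two members of $\mathcal F$. In $\pi_\lambda$, the Lie algebra acts by $-v_x\partial_\theta-(\frac12+i\lambda)v_x'$. Hence $\|\mathcal Lv_T\|\lesssim K^2\|v\|$, and Lemma B.1 gives
$$\|v-A_\delta v\|\le CT^{-\alpha}+C_1\delta K^2\|v\|.$$
With $\delta=1/(2C_1K^2)$, it follows that either $\|v\|\lesssim T^{-\alpha}$ or $\|A_\delta v\|\ge\|v\|/4$.

Put $\mathcal S=-\sum_{j=1}^3W_j^2$ and $u=A_tv$. Let
$$N(t)=\frac{\langle\mathcal Su,u\rangle}{\|u\|^2}=-\frac d{dt}\log\|u\|.$$
Since $W_1,W_2,W_3$ is a basis, $|\langle[\mathcal S,W_0]u,u\rangle|\le C\langle\mathcal Su,u\rangle$. Therefore
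$$N'\le CN-2\,\frac{\|\mathcal Su\|^2\|u\|^2-\langle\mathcal Su,u\rangle^2}{\|u\|^4}\le CN.$$
In particular, $u$ does not vanish, and $\int_0^1N\lesssim\delta^{-1}\int_0^\delta N$. In the second alternative above, $\int_0^\delta N\le\log4$. So in both cases
$$\|v\|\le CT^{-\alpha}+e^{C_2K^2}\|Av\|.\tag{B.9}$$

Define $\hat g$ by $\mathcal H\hat g(\lambda)=1_{\{\lambda\le n^{1/4}\}}\bar e_\lambda$. Since $\|e_\lambda(z)\|=1$ and $\|Af\|_{H^\alpha}\le Q$, we have $\mathbb E\|\hat g-Af\|^2\lesssim n^{-1/2}$. Let $\hat f$ minimize $\|A\hat f-\hat g\|$, up to $1/n$, over a countable dense subset of $\mathcal F$. Then (B.9), with $K^2=(\log n)/(8C_2)$, gives the upper bound.

*Lower bound.* Put $\|F\|_{(1)}=\int|F(g)|e^{(1+q)|g|}dg$. We first construct a real kernel $F$ on $G$ with
$$\|F\|_{(1)}\lesssim1,\qquad\|\mathcal LF\|_{(1)}\lesssim K^2,\qquad\|\mu_1-\mu_1*F\|_{(1)}\lesssim e^{-cK^2}.\tag{B.10}$$

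On $L^2(G)$, the operator $\mathcal L$ is the Laplacian of a right-invariant metric plus a bounded vector field. The equation $\partial_t^2u=\mathcal Lu$ thus has unit propagation speed, and its cosine family satisfies $\|\mathcal C(t)\|\le Ce^{C|t|}$. For smooth even $b$ whose derivatives of all orders decay superexponentially, let $F_b$ be the convolution kernel of $\int b(t)\mathcal C(t)\,dt$. The standard identities for cosine families ([3], §3.14) read
$$F_{b_1}*F_{b_2}=F_{b_1*b_2},\qquad\mathcal LF_b=F_{b''},\qquad\mu_1=F_{b_0},$$
where $b_0(t)=(4\pi)^{-1/2}e^{-t^2/4}$.

The heat kernel bound $\|\mu_t\|_2\lesssim1+t^{-3/4}$ shows that the kernel of $(1-K^{-2}\mathcal L)^{-1}$ has $L^2$ norm $O(K^{3/2})$. So, if $b$ is supported in $[-t,t]$,
$$\|F_b\|_2\lesssim K^{3/2}e^{Ct}\|b-K^{-2}b''\|_1,$$
and $F_b$ is supported in a ball of volume $O(t^3e^{Ct})$. A dyadic decomposition at the scales $2^j/K$, followed by the Cauchy–Schwarz inequality, yields for general $b$
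$$\|F_b\|_{(1)}\lesssim\int\langle Kt\rangle^{3/2}e^{C|t|}\big(|b|+K^{-1}|b'|+K^{-2}|b''|\big)\,dt.\tag{B.11}$$

Take $F=F_b$ with $b(t)=K\psi(Kt)e^{-t^2}$, where $\hat\psi\in C_c^\infty$ is real, even and equal to one on $[-1,1]$. The first two bounds in (B.10) follow from (B.11). The Fourier transform of $b_0-b_0*b$ is
$$e^{-\omega^2}\int\big(1-\hat\psi(s/K)\big)\,b_0(\omega-s)\,ds.$$
On every horizontal strip this is $O(e^{-cK^2-c|\omega|^2})$. After a contour shift, (B.11) gives the third bound.

Now fix a nonzero real $\chi\in C_c^\infty(0,1)$, and let
$$v_0=e^{-(1+q)R}\chi(r-R)\cos(k\varphi),\qquad k=\lceil C_3K\rceil.$$
Then $\|v_0\|\asymp T^{-\alpha}$, $\|v_0\|_{H^\alpha}\lesssim1$ and $|v_0|\lesssim f_0$. By (B.10), the function $v=v_0-F*v_0$ has integral zero and satisfies
$$\|v\|_{H^\alpha}\lesssim1,\qquad|v|\lesssim f_0,\qquad\|Av\|_*\lesssim e^{-cK^2}.$$
For $u=F*v_0$ we have
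$$\|\partial_\varphi u\|^2\lesssim-\operatorname{Re}\langle\mathcal Lu,u\rangle\lesssim K^2\|v_0\|^2,$$
with constants independent of $C_3$. So $|\langle u,v_0\rangle|\le C(K/k)\|v_0\|^2\le\|v_0\|^2/2$ when $C_3$ is large. Thus $\|v\|\ge\|v_0\|/2$.

Take $K^2=C\log n$ with $C$ large. Lemma B.3, with $v_1=v/\|v\|$ and $\delta_1=\|v\|$, gives $\mathcal R_n\gtrsim T^{-2\alpha}$. ∎

## References

[1] Agmon, S. and Nirenberg, L. (1967). Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space. *Comm. Pure Appl. Math.* **20** 207–229.

[2] Allard, T. and Bölcskei, H. (2026). Entropy and minimax risk of hypoelliptic pseudodifferential operators. arXiv:2603.23744.

[3] Arendt, W., Batty, C., Hieber, M. and Neubrander, F. (2011). *Vector-Valued Laplace Transforms and Cauchy Problems*, 2nd ed. Birkhäuser.

[4] Asta, D. M. (2021). Kernel density estimation on symmetric spaces of non-compact type. *J. Multivariate Anal.* **181**. Lower bounds in arXiv:2403.10480.

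[5] Belomestny, D. and Goldenshluger, A. (2021). Density deconvolution under general assumptions on the distribution of measurement errors. *Ann. Statist.* **49** 615–649.

[6] Cheeger, J., Gromov, M. and Taylor, M. (1982). Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. *J. Differential Geom.* **17** 15–53.

[7] Dencker, N., Sjöstrand, J. and Zworski, M. (2004). Pseudospectra of semiclassical (pseudo-)differential operators. *Comm. Pure Appl. Math.* **57** 384–415.

[8] Dimassi, M. and Sjöstrand, J. (1999). *Spectral Asymptotics in the Semi-Classical Limit*. Cambridge Univ. Press.

[9] Dunford, N. and Schwartz, J. T. (1963). *Linear Operators II*. Interscience.

[10] Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. *Ann. Statist.* **19** 1257–1272.

[11] Hall, P. and Meister, A. (2007). A ridge-parameter approach to deconvolution. *Ann. Statist.* **35** 1535–1558.

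[12] Helgason, S. (1984). *Groups and Geometric Analysis*. Academic Press.

[13] Hörmander, L. (1985). *The Analysis of Linear Partial Differential Operators III, IV*. Springer.

[14] Huckemann, S. F., Kim, P. T., Koo, J.-Y. and Munk, A. (2010). Möbius deconvolution on the hyperbolic plane with application to impedance density estimation. *Ann. Statist.* **38** 2465–2498.

[15] Jeon, J. M., Park, B. U. and Van Keilegom, I. (2022). Nonparametric regression on Lie groups with measurement errors. *Ann. Statist.* **50** 2973–3008.

[16] Kekkonen, H., Lassas, M. and Siltanen, S. (2016). Posterior consistency and convergence rates for Bayesian inversion with hypoelliptic operators. *Inverse Problems* **32**.

[17] Kim, P. T. and Koo, J.-Y. (2002). Optimal spherical deconvolution. *J. Multivariate Anal.* **80** 21–42.

[18] Kim, P. T. and Richards, D. S. (2001). Deconvolution density estimation on compact Lie groups. *Contemp. Math.* **287** 155–171.

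[19] Lesosky, M., Kim, P. T. and Kribs, D. W. (2008). Regularized deconvolution on the 2D-Euclidean motion group. *Inverse Problems* **24**.

[20] Nelson, P. D. and Venkatesh, A. (2021). The orbit method and analysis of automorphic forms. *Acta Math.* **226** 1–209.

[21] Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

[22] Zworski, M. (2012). *Semiclassical Analysis*. Amer. Math. Soc.
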